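\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Monotone maps between unbounded domains: a short proof]{A short proof of the regularity of monotone transport maps between unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cordero-Erausquin and Figalli proved that, under suitable assumptions, the monotone transport map onto a convex domain is regular even when the domains are unbounded. The heart of the matter is the strict convexity of the potential. We prove it by counting disjoint translates of a single set, without John's lemma, Alexandrov estimates, or a case analysis of exposed points. The argument applies to an arbitrary open source domain.
\end{abstract}

\maketitle

Let $\mu$ and $\nu$ be probability measures on $\R^n$ with densities $F$ and $G$. By a theorem of McCann~\cite{mccann}, there is a lower semicontinuous convex function $u:\R^n\to\R\cup\{+\infty\}$, differentiable $\mu$-a.e., whose gradient $T=\nabla u$ sends $\mu$ to $\nu$. This is the \emph{Brenier-McCann map}. Formally, its potential solves the Monge-Amp\`ere equation
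$$
\det D^2u=\frac{F}{G\circ T}.
$$

The interior regularity theory for this equation is local, but it applies only to \emph{strictly convex} solutions. For $n\geq3$, strict convexity is a global question. Caffarelli~\cite{caf1,caf2} established it when the domains are bounded, the target is convex, and the densities lie between positive constants. Cordero-Erausquin and Figalli~\cite{CF} treated several classes of unbounded domains. They extend $u$ in a minimal way, compute its Monge-Amp\`ere measure on all of $\R^n$, and study the set $\Sigma$ where $u$ agrees with a supporting affine function. Four cases arise, according to the existence and position of the exposed points of $\Sigma$. The last of them is split in three and needs extra hypotheses on the domains.

The closest work to ours is that of Figalli and Jhaveri~\cite{FJ}, who proved strict convexity for every convex target when both measures are locally doubling. They also use the minimal extension and four cases for the exposed points. In the two main cases they normalize the sections of $u$ by John's lemma and then, following Jhaveri and Savin~\cite[Lemma 3.2]{JS}, find too many disjoint sets of comparable mass in the gradient image of a section.

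We keep this counting idea, as well as Caffarelli's sections, which are obtained by slightly tilting the supporting plane. Two observations make the other tools unnecessary:
\begin{enumerate}
\item If the slope of the plane is moved \emph{toward an interior point of the target}, then the sections are compact, and all the slopes we need stay in a bounded part of the target. Exposed points play no role, and neither does the position of $\Sigma$ relative to the boundary of the source or of $\{u<+\infty\}$.
\item The disjoint sets can be taken to be \emph{scaled translates of the gradient image} of a small copy of the section. The volumes of the section and of this image then cancel, so we never have to estimate them or to know their shapes.
\end{enumerate}
Throughout, $n\geq 2$, $|E|$ is the Lebesgue measure of $E$, and $B_R$ is the open ball of radius $R$ centered at the origin. We prove the following statement, which contains \cite[Theorem~1]{CF}.

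\begin{theo}\label{main}
Let $X,Y\subset\R^n$ be open, with $Y$ convex. Let $\mu=1_XF\,dx$ and $\nu=1_YG\,dy$ be probability measures, where $F,G\geq 0$ are Borel functions with $F,1/F\in L^\infty_{\rm loc}(X)$ and $G,1/G\in L^\infty(Y\cap B_R)$ for all $R>0$. Suppose that
\begin{enumerate}
\item[(1)] either $n=2$;
\item[(2)] or $F\in L^\infty(X\cap B_R)$ for all $R>0$.
\end{enumerate}
Then the Brenier-McCann map $T=\nabla u$ from $\mu$ to $\nu$ has the following properties.
\begin{enumerate}
\item[(i)] For every $X'\subset\subset X$ there are $\alpha,\epsilon>0$ with $u\in C^{1,\alpha}(X')\cap W^{2,1+\epsilon}(X')$. The map $T$ is a homeomorphism of $X$ onto an open set $T(X)\subset Y$, and $|Y\setminus T(X)|=0$. When $X=\R^n$, we have $T(X)=Y$.
\item[(ii)] If $F\in C^{k,\beta}_{\rm loc}(X)$ and $G\in C^{k,\beta}_{\rm loc}(Y)$ for some $k\geq0$ and $\beta\in(0,1)$, then $T$ is a $C^{k+1,\beta}_{\rm loc}$ diffeomorphism of $X$ onto $T(X)$.
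\end{enumerate}
\end{theo}

\begin{rem}{\em
In \cite{CF} it is also assumed that $|\partial X|=0$ and, for $n\geq3$, that $1/F\in L^\infty(X\cap B_R)$ for all $R>0$ and that one of three conditions holds: $X=\R^n$, or $Y$ is bounded, or $X$ is locally uniformly convex. None of this is needed here. On the other hand, the example in \cite[Appendix A]{CF} shows that (2) cannot be dropped when $n\geq3$.}
\end{rem}

\begin{rem}{\em
Neither Theorem~\ref{main} nor the statements of \cite{FJ} contain the other. The latter allow degenerate densities and some singular measures. Here, instead, $\mu$ need not be locally doubling: one may take $F(x)=c\exp(-1/x_1)$ on $X=(0,1)^n$.}
\end{rem}

We now list what the proof takes from the literature. The subdifferential $\partial u(x)$ is the set of $p\in\R^n$ such that $x$ minimizes $z\mapsto u(z)-p\cdot z$, and $\partial u(A):=\bigcup_{x\in A}\partial u(x)$. It is monotone: $(p-p')\cdot(x-x')\geq0$ for $p\in\partial u(x)$ and $p'\in\partial u(x')$. In the interior of $\{u<+\infty\}$, the function $u$ is continuous, and $\partial u$ has nonempty values, has closed graph, and maps compact sets to compact sets. Also, a convex set has the same interior as its closure. For these facts, see \cite{Rock}. We write $T^{-1}(E)$ for the set of points where $u$ is differentiable with gradient in $E$, so that $\mu(T^{-1}(E))=\nu(E)$ for every Borel set $E$.

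On an open set where $u$ is finite, $A\mapsto|\partial u(A)|$ is a locally finite Borel measure \cite[Section 2.1]{Fbook}. If it has density $f$, then $u$ is called an \emph{Alexandrov solution} of $\det D^2u=f$. As in \cite{CF}, the last step of the proof uses the classical interior theory. Namely, let $u$ be a strictly convex Alexandrov solution in an open ball $B$, with $0<\lambda\leq f\leq\Lambda<\infty$ a.e. Then:
\begin{enumerate}
\item[(R1)] $u\in C^{1,\alpha}_{\rm loc}(B)\cap W^{2,1+\epsilon}_{\rm loc}(B)$ for some $\alpha,\epsilon>0$ depending only on $n,\lambda,\Lambda$ (see \cite{cafC1a} and \cite{DFS,Sch});
\item[(R2)] if $f\in C^{j,\gamma}_{\rm loc}(B)$ with $j\geq0$ and $\gamma\in(0,1)$, then $u\in C^{j+2,\gamma}_{\rm loc}(B)$ (see \cite{cafC2a} for $j=0$; the case $j\geq1$ follows by Schauder theory).
\end{enumerate}
The proof of strict convexity uses no result on the Monge-Amp\`ere equation.

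\begin{proof}[Proof of Theorem~\ref{main}]
The main point is Step 2. The other steps are variants of standard arguments (compare \cite{caf2,CF}).
\medskip

\noindent
{\it - Step 1: two consequences of the transport condition.}
Since $F>0$ a.e. in $X$ and $G>0$ a.e. in $Y$, the set $X_0:=X\cap T^{-1}(Y)$ is dense in $X$, and $T(X_0)$ is dense in $Y$. In particular, the convex set $\{u<+\infty\}\supset X_0$ contains the open set $X$. We first claim that
\begin{equation}\label{image}
\partial u(X)\subset\overline Y.
\end{equation}
Let $x\in X$, $p\in\partial u(x)$, and $\xi\in\R^n$. Choose $t>0$ with $x+t\xi\in X$, and points $x_i\in X_0$ tending to $x+t\xi$. A subsequence of $T(x_i)$ converges to some $q\in\overline Y$, and monotonicity gives $q\cdot\xi\geq p\cdot\xi$. Thus no hyperplane strictly separates $p$ from the closed convex set $\overline Y$, which proves \eqref{image}. Next,
\begin{equation}\label{coercive}
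u(x)-y\cdot x\to+\infty\quad\text{as }|x|\to\infty,\qquad\text{for every }y\in Y.
\end{equation}
Indeed, the set of $y$ for which $u(x)-y\cdot x$ is bounded below is convex and contains $T(X_0)$, so it contains $Y$. Applying this to the vertices of a cube $y+[-r,r]^n\subset Y$, we get $u(x)-y\cdot x\geq r|x|-c$ for some constant $c$.
\medskip

\noindent
{\it - Step 2: strict convexity.}
We prove that
\begin{equation}\label{strict}
\text{if $x\in X$ and $p\in\partial u(x)$, then $x$ is the only minimizer of $z\mapsto u(z)-p\cdot z$.}
\end{equation}
For $n=2$ this is a classical local fact, and a short proof is given in the appendix. So assume (2), and suppose that \eqref{strict} fails.

Subtracting an affine function from $u$, which only translates $\nu$, we may assume that $p=0$ and $\min u=0$. Then $0\in\overline Y$ by \eqref{image}. The closed convex set $\Sigma:=\{u=0\}$ meets the open set $X$ and is not a singleton, so it contains two distinct points $a,a'\in X$. Since $Y$ is open, there is $e\in Y$ with $e\cdot a\neq e\cdot a'$, say $e\cdot a<e\cdot a'$. By \eqref{coercive}, the function $e\cdot x$ attains its maximum over $\Sigma$ at some point $b$, and $L:=e\cdot(b-a)>0$. We replace $u(x)$ by $u(b+Lx)/L$, which translates and dilates $\mu$ and preserves all our assumptions. In the new coordinates,
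$$
u\geq0,\qquad 0\in\Sigma,\qquad a\in\Sigma\cap X,\qquad e\cdot a=-1,\qquad e\cdot x\leq0\ \text{ on }\Sigma.
$$

For $0<h\leq1$, consider the sections
$$
S_h:=\{x\in\R^n\,:\,u(x)\leq h(1+e\cdot x)\}.
$$
They are closed and convex, and they contain $0$ and $a$. Since $u\geq0$, they decrease to a subset of $\Sigma$ as $h\downarrow0$. Also, $S_1$ is compact by \eqref{coercive}. Hence
$$
0\leq m_h:=\max_{x\in S_h}\,e\cdot x\to0\qquad\text{as }h\downarrow 0.
$$
Moreover $|S_h|>0$: for small $\tau>0$, the point $(1-\tau)a$ satisfies the defining inequality strictly and lies in $X$, where $u$ is continuous.

Fix a closed ball $B\subset X$ centered at $a$, and $\delta\in(0,1/3]$ with $(1-2\delta)a+\delta S_1\subset B$. Fix $R$ such that $B_R$ contains $S_1$, $\partial u(B)$, and $e$. Finally, fix $C$ such that, almost everywhere,
$$
F\geq 1/C\ \text{ in }B,\qquad F\leq C\ \text{ in }X\cap B_R,\qquad 1/C\leq G\leq C\ \text{ in }Y\cap B_R.
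$$

Now let $N$ be any positive integer. Take $h$ so small that $Nh\leq1/2$ and $Nm_h\leq1/2$, and set
$$
S:=S_h,\qquad A:=(1-2\delta)a+\delta S\subset B,\qquad K:=\partial u(A).
$$
Note that $0\leq u\leq2h$ on $S$. If $x\in A$ and $s\in S\cup\{-a\}$, then $x+\delta s\in S$, because $S$ is convex and contains $0$ and $a$, and $3\delta\leq1$. Since $\delta p\cdot s\leq u(x+\delta s)-u(x)$ for $p\in\partial u(x)$, we obtain
\begin{equation}\label{slopes}
\frac\delta6\,p\cdot s\leq\frac h3\qquad\text{for all }p\in K\text{ and }s\in S\cup\{-a\}.
\end{equation}
We claim that the compact sets
$$
E_j:=\frac\delta6\,K+jhe,\qquad j=1,\dots,N,
$$
have the following three properties.
\begin{enumerate}
\item[$\bullet$] {\it They are pairwise disjoint.} By \eqref{slopes} with $s=\pm a$, every $y\in E_j$ satisfies $|y\cdot a+jh|\leq h/3$.
\smallskip

\item[$\bullet$] {\it They lie in $Y\cap B_R$.} As $\delta/6+jh<1$, a point of $E_j$ is a convex combination of $0\in\overline Y$, a point of $K\subset\overline Y$, and $e\in Y$, with positive weight on $e$. These three points belong to $B_R$.
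\smallskip

\item[$\bullet$] {\it $T^{-1}(E_j)\subset S$.} Let $T(x)=y=\frac\delta6p+jhe$ with $p\in K$. Since $u(0)=0$, we have $u(x)\leq y\cdot x$. Suppose that $x\notin S$, that is, $u(x)-he\cdot x=th$ with $t>1$. By convexity $u(x/t)\leq u(x)/t$, so the point $s:=x/t$ belongs to $S$. Then \eqref{slopes} gives the contradiction
$$
h=\frac{u(x)-he\cdot x}{t}\leq(y-he)\cdot s\leq\frac h3+(j-1)h\,m_h\leq\frac{5h}6.
$$
\end{enumerate}
These properties and the transport condition yield
$$
N\Bigl(\frac\delta6\Bigr)^n|K|=\Bigl|\bigcup_{j=1}^NE_j\Bigr|\leq C\,\nu\Bigl(\bigcup_{j=1}^NE_j\Bigr)\leq C\,\mu(S)\leq C^2|S|.
$$
On the other hand, $T$ maps a.e. point of $A$ into $K$, so
$$
\delta^n|S|=|A|\leq C\,\mu(A)\leq C\,\nu(K)\leq C^2|K|.
$$
As $0<|S|<\infty$, it follows that $N\leq C^4(6/\delta^2)^n$. This is impossible, since $N$ was chosen arbitrarily after $C$ and $\delta$. Hence \eqref{strict} holds.
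\medskip

\noindent
{\it - Step 3: the Monge-Amp\`ere equation.}
We first note that $\partial u(U)$ is open whenever $U\subset X$ is open. Indeed, let $x\in U$ and $p\in\partial u(x)$, and let $B\subset U$ be a closed ball centered at $x$. By \eqref{strict}, the inequality
$$
u(x)-q\cdot x<\min_{z\in\partial B}\{u(z)-q\cdot z\}
$$
holds for $q=p$, hence for all $q$ near $p$. For such $q$, the convex function $u(z)-q\cdot z$ has a local minimum in the interior of $B$, so $q\in\partial u(U)$. In particular $\partial u(X)$ is open, and \eqref{image} improves to $\partial u(X)\subset Y$.

If $A\subset X$ is compact, \eqref{strict} shows that $T^{-1}(\partial u(A))$ is exactly the set of points of $A$ where $u$ is differentiable. Therefore
$$
|\partial u(A)|=\int_{\partial u(A)}\frac{d\nu}{G}=\int_Af\,dx,\qquad f:=\frac F{G\circ T}.
$$
By inner regularity this extends to all Borel sets $A\subset X$, so $u$ is an Alexandrov solution of $\det D^2u=f$ in $X$. Moreover, $T$ is bounded on each ball $B\subset\subset X$, and $|X\cap T^{-1}(E)|=0$ whenever $|E|=0$. Hence $f$ lies between two positive constants a.e. in $B$.
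\medskip

\noindent
{\it - Step 4: conclusion.}
By Steps 2 and 3, (R1) applies in every ball $B\subset\subset X$. A finite covering of $\overline{X'}$ gives $u\in C^{1,\alpha}(X')\cap W^{2,1+\epsilon}(X')$. Thus $T:X\to Y$ is continuous. It is injective by \eqref{strict} and open by Step 3, so it is a homeomorphism onto the open set $T(X)$. Since $\nu(T(X))\geq\mu(X)=1$, we have $|Y\setminus T(X)|=0$. If $X=\R^n$ and $y\in Y$, then $u(x)-y\cdot x$ has a minimum point by \eqref{coercive}, and $T=y$ at that point. This proves (i).

Under the assumptions of (ii), $f$ is positive and H\"older continuous in every ball $B\subset\subset X$, so $u\in C^2(X)$ by (R2). Then $T$ is locally Lipschitz, $f\in C^{0,\beta}_{\rm loc}(X)$, and (R2) gives $T\in C^{1,\beta}_{\rm loc}(X)$. If $T\in C^{j,\beta}_{\rm loc}(X)$ with $1\leq j\leq k$, then $f\in C^{j,\beta}_{\rm loc}(X)$, and so $T\in C^{j+1,\beta}_{\rm loc}(X)$. By induction $T\in C^{k+1,\beta}_{\rm loc}(X)$. Since $\det DT=f>0$, the inverse function theorem gives the same regularity for $T^{-1}$, and (ii) follows.
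\end{proof}

\begin{rem}{\em
Suppose in addition that $X$ is convex and that $F,1/F\in L^\infty(X\cap B_R)$ for all $R>0$. Then the duality argument of \cite{CF,FJ} gives $T(X)=Y$. Indeed, the Legendre transform $u^*$ is finite on $Y$ by \eqref{coercive}, hence differentiable $\nu$-a.e., and $\nabla u^*(T(x))=x$ for $\mu$-a.e. $x$. So $\nabla u^*$ sends $\nu$ to $\mu$, and Theorem~\ref{main} applies to it. For every $y\in Y$, the point $x=\nabla u^*(y)$ therefore lies in $X$, and $y\in\partial u(x)=\{T(x)\}$.}
\end{rem}

\appendix

\section{The planar case}

We prove \eqref{strict} when $n=2$, using only a local lower bound on $F$ and an upper bound on $G$ on bounded sets. This is the transport form of the Alexandrov--Heinz theorem (see \cite[Theorem 2.19]{Fbook}), which is quoted at this point in \cite{CF}. The choice of an extremal supporting plane below is a known device; see for instance \cite{mooney}.

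If \eqref{strict} fails, then $u$ is affine on a segment contained in $X$. In suitable orthonormal coordinates, this segment is $I=[-2r,2r]\times\{0\}$. Choose $p\in\partial u(0)$ with $p_2$ maximal, and subtract $u(0)+p\cdot x$ from $u$. Then
$$
u\geq0,\qquad u=0\ \text{ on }I,\qquad\partial u(0)\subset\{y_2\leq0\}.
$$
For small $t>0$, let $Q_t:=[-r,r]\times(0,t]\subset\subset X$. If $x\in Q_t$ and $y\in\partial u(x)$, then
$$
0=u(x_1\pm r,0)\geq u(x)\pm ry_1-x_2y_2\geq\pm ry_1-x_2y_2.
$$
Hence $y_2\geq0$ and $r|y_1|\leq ty_2$. Setting $\omega_t:=\sup\{y_2\,:\,y\in\partial u(Q_t)\}$, we get
$$
\partial u(Q_t)\subset P_t:=[-t\omega_t/r,\,t\omega_t/r]\times[0,\omega_t].
$$
These sets stay bounded as $t\downarrow 0$. Any limit $y$ of points of $\partial u(Q_t)$, as $t\downarrow0$, satisfies $y_1=0$ and belongs to $\partial u(x)$ for some $x\in I$. Then $u(z)\geq y\cdot(z-x)=y\cdot z$ for all $z$, so $y\in\partial u(0)$ and $y_2\leq0$. This shows that $\omega_t\to0$. However, for a constant $C$ independent of $t$,
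$$
2rt=|Q_t|\leq C\mu(Q_t)\leq C\nu(P_t)\leq C^2|P_t|=2C^2t\,\omega_t^2/r.
$$
Thus $\omega_t\geq r/C$ for all small $t$, a contradiction. \qed

\end{document}
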